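\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bdx}{\boldsymbol{x}}
\newcommand{\bdxi}{\boldsymbol{\xi}}
\newcommand{\bdo}{\boldsymbol{\omega}}
\newcommand{\bde}{\boldsymbol{e}_{\varphi}}
\newcommand{\dd}{\mathrm{d}}
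\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}

\title{The quarter-plane diffraction problem\\ has no closed-form solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffraction of a plane wave by a soft or hard quarter-plane. The field is a double Fourier integral of a spectral function which solves a Wiener--Hopf equation in two complex variables. A closed form for this function has been sought since the 1960s, and we prove that there is none. The spectral function cannot be built from algebraic functions by finitely many integrations, Cauchy splits and factorisations of algebraic growth. Nor does it satisfy an algebraic differential equation, and neither does the vertex diffraction coefficient. We show that the exponents in the expansion of any closed form lie in a finitely generated set, which we call a grid. The vertex exponents of the quarter-plane approach the integers at an exponential rate, and no grid can contain them. The result holds for every incidence and, for the wave field, for every plane sector except the half-plane. We conclude with two examples, Sommerfeld's solution and Radlow's ansatz.
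\end{abstract}

\section{Introduction and motivation}

The classical solutions of diffraction theory are finite expressions. In the Wiener--Hopf technique \cite{Noble}, for instance, a kernel is factorised and a forcing term is split by means of Cauchy integrals. After finitely many such steps, the Fourier transform of the field is known.

The simplest three-dimensional problem for which this programme has not been completed is diffraction by a quarter-plane. It leads to a scalar Wiener--Hopf equation in two complex variables \cite{AS19}, and the field is a double Fourier integral of an unknown function $F$. With this problem in mind, Assier, Shanin and Korolkov \cite{PartI} developed a method that extracts the far field of such an integral from the singularities of $F$. In \cite{PartII} they used it to recover the reflected and edge-diffracted waves. However, the amplitude of the spherical wave scattered by the vertex, called the \emph{diffraction coefficient}, depends on the values of $F$ and not only on its singularities. The existence of a closed-form solution is recorded in \cite{PartII} as an open problem. The purpose of the present article is to settle it.

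The problem has a long history. Radlow \cite{Radlow} proposed a closed form based on a four-fold factorisation of the kernel. It is incorrect \cite{MS,Albani}, since its vertex exponent is $1/4$ instead of $0.2966\ldots$, although Assier and Abrahams \cite{AA} found it to be very accurate in the far field. The known exact representations involve infinitely many eigenvalues of a sphere with a slit. They are series of Lam\'e functions \cite{KL,Satterwhite}, or integrals of a spherical Green's function with respect to the spectral parameter \cite{Smyshlyaev,Shanin}. The effort to go beyond them by multidimensional complex analysis is ongoing \cite{AS19,AS21,KSA}.

To our knowledge, the negative results obtained so far concern particular candidate formulae only. The first vertex exponent cannot exclude more than that, even if it is irrational. Indeed, finitely many arbitrary exponents are easily accommodated by a closed form, as in the case of a wedge. It is necessary to use infinitely many exponents at once.

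Our main result can be summarised as follows. \emph{The spectral function of the quarter-plane is not given by any finite Wiener--Hopf construction, and it satisfies no algebraic differential equation, even one whose coefficients come from such a construction.} The precise statement is Theorem \ref{th:main}. Its proof has three ingredients.

The first is the \emph{grid property}: the exponents in the expansion of a finite formula lie in a translate of a finitely generated semigroup. We prove that this property survives both integration and nonlinear operations, nested in any order. Stability under integration is known for subanalytic functions together with their logarithms and powers \cite{CLR,CM,CCRS}, and we follow those works in using the preparation theorem of Lion and Rolin \cite{LR}. Their classes do not allow one to exponentiate an integral and integrate again, as a Wiener--Hopf procedure does. Our local calculus is a version of that of polyhomogeneous functions \cite{Melrose,Sher}.

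The second ingredient is a restriction on the exponents of series that solve algebraic differential equations. It goes back to Ostrowski \cite{Ostrowski}; see also \cite{GS,GG}. The idea of using an exponent of a cone to exclude a differential equation is familiar in the enumeration of lattice walks \cite{BRS}, where the exponent is shown to be irrational.

The third ingredient is \emph{tunnelling}. A spherical harmonic concentrated on a great circle that avoids the slit hardly feels it, so some vertex exponents are exponentially close to integers. These exponents have been studied numerically and by the WKB method \cite{ADL,APP}, and a similar effect for a slit ellipse is treated in \cite{Terman}. We prove two-sided bounds and use them arithmetically. A determinant argument, in the spirit of Nesterenko's linear independence criterion \cite{Nesterenko}, shows that they are incompatible with a grid.

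The article has the following structure. In Section \ref{sec:problem}, we formulate the problem, define closed forms and state the result. The grid property is established in Section \ref{sec:grid}, and its consequences are drawn in Section \ref{sec:exponents}. In Section \ref{sec:vertex} we estimate the vertex exponents, and in Section \ref{sec:proof} we complete the proof. Section \ref{sec:examples} contains two examples, and Appendix \ref{app} the proof of a technical lemma.

\section{Problem and formulae under consideration}\label{sec:problem}

\subsection{The wave field and its spectral function}\label{sec:field}

Let $\bde=(\cos\varphi,\sin\varphi,0)$ and $0<\beta<2\pi$. The scatterer is the plane sector
\[
S=\{r\bde:\ r\ge0,\ 0\le\varphi\le\beta\},
\]
so that the quarter-plane corresponds to $\beta=\pi/2$. Let $\Sigma=\{\bdo\in\mathbb{S}^2:\omega_3>0\}$. The incident wave is
\[
u^{\rm in}=e^{-ik\bdo_0\cdot\bdx},\qquad \bdo_0\in\Sigma,\quad k\ne0,\quad 0\le\arg k<\pi .
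\]
The total field $u^t=u^{\rm in}+u$ has locally finite energy and solves $\Delta u^t+k^2u^t=0$ outside $S$. On $S$ it obeys the Dirichlet (\emph{soft}) or the Neumann (\emph{hard}) condition. We set $\delta=1$ in the soft case and $\delta=0$ in the hard case.

Let $A$ be the arc $0<\varphi<\beta$ of the equator. In the soft case, consider the Laplace--Beltrami operator on $\Sigma$ with the Dirichlet condition on $A$ and the Neumann condition on the rest of the equator. In the hard case, exchange the two conditions. Let $\Phi_l$ be a real orthonormal basis of eigenfunctions, with eigenvalues $\nu_l(\nu_l+1)$. The numbers $\nu_l>0$ are the \emph{vertex exponents}. For $\bdo\in\Sigma$, the solution is given by the classical series \cite{KL,Satterwhite}
\begin{equation}\label{eq:series}
u^t(r\bdo)=u^0(r\bdo)+2\pi\sum_l e^{-i\pi\nu_l/2}\,j_{\nu_l}(kr)\,\Phi_l(\bdo_0)\Phi_l(\bdo).
\end{equation}
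Here $j_\nu$ is the spherical Bessel function, and $u^0$ is the part of $u^{\rm in}$ that is odd (soft case) or even (hard case) in $x_3$. The sum extends to $x_3<0$ with the opposite parity.

\begin{rema}
The series (\ref{eq:series}) expresses the radiation condition described in \cite{PartII}, in which the plane wave is the limit of a normalised point source at $R\bdo_0$ as $R\to\infty$. Indeed, the coefficients of the point-source field contain the spherical Hankel function $h^{(1)}_{\nu_l}(kR)$, and $kRe^{-ikR}h^{(1)}_\nu(kR)\to e^{-i\pi(\nu+1)/2}$.

Wiener--Hopf formulations are written in the \emph{simple case}, where $\im k>0$ and $\bdo_0\cdot\bde<0$ for $0\le\varphi\le\beta$. The boundary data of the point sources then converge in $H^1(S)$ by dominated convergence, and the boundary value problem is coercive. Hence, in the simple case, the field $u$ given by (\ref{eq:series}) is the unique solution in $H^1(\R^3\setminus S)$.
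\end{rema}

Assume now that $\beta<\pi$. Let $\sigma=\partial_{x_3}u(x_1,x_2,0^+)$ in the soft case and $\sigma=u(x_1,x_2,0^+)$ in the hard case. This distribution is supported in $S$, and the \emph{spectral function} is
\begin{equation}\label{eq:W}
W(\bdxi)=\iint \sigma(x_1,x_2)\,e^{i(\xi_1x_1+\xi_2x_2)}\,\dd x_1\dd x_2 .
\end{equation}
We consider it on the tube
\[
\cD=\{\bdxi\in\C^2:\ \im[\bdxi\cdot\bde]>0\text{ for }0\le\varphi\le\beta\},
\]
where $\bdxi\cdot\bde=\xi_1\cos\varphi+\xi_2\sin\varphi$. We will see in Section \ref{sec:proof} that $W(\bdxi/\tau)$ is always defined for $\bdxi\in\cD$ and small $\tau>0$. In the simple case we have $\sigma\in H^{-1/2}(\R^2)$, so $W$ is holomorphic in the whole of $\cD$ and is also defined on the real plane. For the soft quarter-plane, $W$ is the unknown of the Wiener--Hopf equation of \cite{AS19}, whose kernel is
\[
K(\bdxi)=(k^2-\xi_1^2-\xi_2^2)^{-1/2},
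\]
and $F=KW$ is the integrand studied in \cite{PartI,PartII}.

\subsection{Finite formulae and closed forms}

A negative result is only as strong as its definition of a closed form, so we make ours generous. Throughout, \emph{subanalytic} means globally subanalytic \cite{DM}, and $\C$ is identified with $\R^2$. The subanalytic functions include all branches of algebraic functions on semi-algebraic sets, and the restrictions of analytic functions to compact boxes.

\begin{defi}\label{def:finite}
The \emph{basic functions} are the subanalytic functions, together with $h^\alpha$, $\log h$ and $e^{-h}$, where $h$ is positive and subanalytic and $\alpha\in\R$. A \emph{finite formula} is a complex-valued function on a subanalytic set, in any number of variables, obtained from basic functions by finitely many of the following operations.
\begin{itemize}
\item[(O1)] Sums, products, substitution of a subanalytic map, and piecewise definition on a finite subanalytic partition.
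\item[(O2)] Integration: $f(x,y)\mapsto\int_{\R^n}f(x,y)\,\dd y$, the integral being absolutely convergent for each $x$.
\item[(O3)] Passage to a limit: $f(x,y)\mapsto\lim_{y\searrow0}f(x,y)$, the limit existing for each $x$.
\item[(O4)] Composition: $(f_1,\dots,f_n)\mapsto\Psi(f_1,\dots,f_n)$, where the $f_j$ are bounded and $\Psi$ is any $C^\infty$ function on a neighbourhood of the closure of their joint range.
\end{itemize}
\end{defi}

The operations (O1)--(O3) provide integrals over semi-algebraic contours and surfaces, principal values, residues and derivatives. In particular, they provide additive Cauchy splits in any variable. The operation (O4) admits every special function in a bounded region where it is regular. Combined with (O1), it gives $1/f$ whenever $|f|$ is comparable to a product of powers of positive subanalytic functions. It also gives $e^f$ whenever $f$ differs by a bounded function from a real linear combination of their logarithms. This is the usual situation in a Wiener--Hopf factorisation, where the factors behave algebraically (see Example \ref{ex:radlow}).

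We enlarge the class once more by allowing differential equations. Let $D=\tau\,\dd/\dd\tau$, and call a function \emph{flat} if it is $O(\tau^N)$ for every $N$ as $\tau\searrow0$.

\begin{defi}\label{def:closed}
A smooth function $w(\tau)$, defined for small $\tau>0$, has a \emph{closed form} if it satisfies, for small $\tau$, an equation
\begin{equation}\label{eq:ade}
Q(w,Dw,\dots,D^nw)=0,
\end{equation}
where $Q$ is a polynomial whose coefficients are finite formulae in $\tau$, not all of them flat.
\end{defi}

Every smooth finite formula $f$ has a closed form, and so does $e^f$, with no restriction on the growth of $f$. The same is true of every \emph{differentially algebraic} function, that is, of every solution of a non-trivial equation (\ref{eq:ade}) with constant coefficients. An analytic function of several variables is called differentially algebraic if its partial derivatives of all orders generate a field of finite transcendence degree over $\C$. This class is closed under algebraic operations, composition and indefinite integration. It contains the elementary functions and all holonomic functions, as well as the Bessel, hypergeometric, Lam\'e, elliptic and Painlev\'e functions.

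\subsection{Statement of the result}

\begin{theorem}\label{th:main}
Let $S$ be a soft or hard sector of angle $\beta\neq\pi$, and let $k$ and $\bdo_0$ be as in Section~\ref{sec:field}.
\begin{itemize}
\item[(i)] For almost every $\bdo\in\mathbb{S}^2$, the function $\tau\mapsto u^t(\tau\bdo)$ has no closed form.
\item[(ii)] If $\beta<\pi$, then for almost every $\bdxi\in\cD$ the function $\tau\mapsto W(\bdxi/\tau)$ has no closed form.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\beta<\pi$, for instance $\beta=\pi/2$.
\begin{itemize}
\item[(a)] In the simple case, neither $W$ nor $KW$ is given on the real plane by a finite formula.
\item[(b)] No analytic continuation of $W$, to any open set however small, is differentially algebraic.
\end{itemize}
\end{corollary}

Up to an algebraic factor, the diffraction coefficient in the direction $\bdo$ is the value of a continuation of $W$ at $\bdxi=-k(\omega_1,\omega_2)$; see \cite{AA,AS21}. By (b), it is not a differentially algebraic function of the observation direction, and in particular it is not holonomic.

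\begin{rema}
Since (O4) admits arbitrary smooth functions, the statement (a) necessarily concerns formulae that remain valid for large $\bdxi$, as the solution of a Wiener--Hopf equation must. The statement (b) has no such restriction. The theorem does not exclude infinite series, or integrals of a spherical Green's function over the spectral parameter. Nor does it exclude differential equations on the sphere at a fixed value of that parameter.
\end{rema}

\section{The grid property}\label{sec:grid}

In this section $x$ and $y$ denote generic real variables, and $F$ a generic function. Our aim is to describe the exponents that a finite formula can produce.

\subsection{Grids and power-logarithmic functions}

\begin{defi}
A \emph{grid} is a subset of $a+\N\gamma_1+\dots+\N\gamma_p$ for some $a\in\R$ and $\gamma_1,\dots,\gamma_p>0$.
\end{defi}

A grid has finitely many elements below any bound. Finite unions, finite sums and positive multiples of grids are grids. The positive elements of a grid lie in a finitely generated semigroup of positive numbers. As generators one can take the $\gamma_j$ and the finitely many numbers $a+\sum n_j\gamma_j$ that lie in $(0,\max(a,\gamma_1,\dots,\gamma_p)]$.

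\begin{defi}\label{def:P}
A function $F$ on $(0,\infty)^m$ belongs to $\cP_m$ if there is a grid $G$ such that, for every $N$, the function $F$ is a finite sum of terms
\begin{equation}\label{eq:term}
\phi(x)\prod_{j=1}^m x_j^{\alpha_j}(\log x_j)^{l_j},\qquad \alpha_j\in G,\quad l_j\in\N,\quad \phi\in C^N([0,\infty)^m).
\end{equation}
\end{defi}

The terms may depend on $N$, but the grid may not. The following rules are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:P}
\begin{itemize}
\item[(a)] $\cP_m$ is an algebra. If $F\in\cP_m$, and each $x_j(y)$ is a monomial in $y_1,\dots,y_d$ times a positive smooth function on $[0,\infty)^d$, then $F(x(y))\in\cP_d$.
\item[(b)] If $F\in(\cP_m)^n$ is bounded on $(0,2]^m$ and $\Psi\in C^\infty(\C^n)$, then $\Psi(F)$ agrees on $(0,1]^m$ with an element of $\cP_m$.
\item[(c)] If $F\in\cP_{m+2}$, then $(c,z)\mapsto\int_z^1F(c,z/s,s)\,\dd s/s$ belongs to $\cP_{m+1}$.
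\item[(d)] If $F\in\cP_{m+1}$, there are $F_0,F_1\in\cP_m$ such that $\lim_{s\searrow0}F(c,s)=F_0(c)$ whenever the limit exists, and $\int_0^1F(c,s)\,\dd s/s=F_1(c)$ whenever the integral converges absolutely.
\item[(e)] If $F\in\cP_1$, then $F(x)\sim\sum_\alpha x^\alpha P_\alpha(\log x)$ as $x\searrow0$, where $\alpha$ runs over a grid and the $P_\alpha$ are polynomials.
\end{itemize}
\end{lemma}

\begin{defi}
A function $f$ on a subanalytic set has the \emph{grid property} if this set has a finite subanalytic partition such that $f=F\circ g$ on each piece, where $F\in\cP_m$ and $g$ is a bounded subanalytic map into $(0,\infty)^m$.
\end{defi}

\subsection{Two results from subanalytic geometry}

We will need two classical facts.

\medskip\noindent\textbf{Preparation} (\cite{LR}; see \cite[Section 2]{CM} for this form). Let $g_1,\dots,g_m$ be subanalytic functions of $(x,y)\in\R^n\times\R$. Their domain can be partitioned into finitely many subanalytic graphs and bands over subanalytic sets in $x$, a band being the region between two graphs, possibly infinite. On each band there is a subanalytic function $\theta(x)$, whose graph does not meet the band, such that
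\begin{equation}\label{eq:prep}
g_j=m_j(x)\,t^{q_j}\,U_j(\psi(x,y)),\qquad t=|y-\theta(x)|.
\end{equation}
Here $m_j$ is subanalytic and $q_j$ is rational. The map $\psi$ is bounded, and its components are also of the form $m(x)t^q$. The function $U_j$ is analytic and positive near the closure of the range of $\psi$.

\medskip\noindent\textbf{Rectilinearisation.} Let $Z\subset(0,\infty)^m$ be bounded and subanalytic. There are finitely many maps $\rho:(0,2]^d\to Z$, with $d$ depending on $\rho$, such that the sets $\rho((0,1]^d)$ cover $Z$. Each component of each $\rho$ is a monomial times a positive function analytic near $[0,2]^d$.

\medskip
The second statement is a standard form of Hironaka's theorem. By \cite[Theorem 0.2]{BM}, the set $Z$ is covered by the images of bounded parts of finitely many open orthants, under analytic maps that are defined on the whole ambient spaces and send these orthants into $Z$. By \cite[Theorem 4.4]{BM}, the coordinates of each orthant and the components of its map can be made normal crossings simultaneously, in finitely many cubes. The preimage of the orthant in such a cube is a union of coordinate orthants of various dimensions, and restricting to them gives the maps $\rho$.

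\subsection{Finite formulae have the grid property}

\begin{theorem}\label{th:grid}
Every finite formula has the grid property.
\end{theorem}

\begin{proof}
For a basic function built from a real subanalytic $h$, partition the domain according to the sign of $h$ and whether $|h|\le1$. Where $h\neq0$, take $g=|h|$ or $g=1/|h|$, and note that $e^{-1/g}$ is smooth on $[0,\infty)$. Finitely many functions with the grid property can be written with a common partition and a common map $g$, by concatenation. Hence (O1) preserves the property.

\medskip\noindent\textbf{Step 1. Composition.} Multiplying $\Psi$ by a cut-off, we may assume that it is smooth on $\C^n$. On one piece, write $(f_1,\dots,f_n)=F\circ g$ and let $Z$ be the range of $g$, so that $F$ is bounded on $Z$. Let $\rho$ be one of the maps that rectilinearise $Z$, and extend its positive factors from $[0,2]^d$ to positive smooth functions on $[0,\infty)^d$. By Lemma \ref{lem:P}(a), $F\circ\rho$ belongs to $(\cP_d)^n$, and it is bounded on $(0,2]^d$. By Lemma \ref{lem:P}(b), $\Psi(F\circ\rho)$ agrees on $(0,1]^d$ with some $\tilde F\in\cP_d$.

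By definable choice \cite{DM}, $\rho$ has a subanalytic right inverse $\iota:\rho((0,1]^d)\to(0,1]^d$. On the set where $g\in\rho((0,1]^d)$ we therefore have $\Psi(f_1,\dots,f_n)=\tilde F\circ(\iota\circ g)$. Finitely many such sets cover the piece, so (O4) preserves the property.

\medskip\noindent\textbf{Step 2. A normal form in one variable.} Let $f(x,y)$ have the grid property, with $y$ in a bounded interval. On each piece $f=F\circ g$, and we prepare the components of $g$ as in (\ref{eq:prep}). On a band, $t$ runs over an interval $a(x)<t<b(x)$. After partitioning the base, we may assume that $y-\theta$ has a constant sign, and that either $a\equiv0$ or $a>0$. Let $p$ be a common denominator of all the rational exponents, and set
\[
s=(t/b)^{1/p},\qquad z=(a/b)^{1/p},\qquad\text{so that}\quad z<s<1 .
\]
Suppose that $m(x)t^q$ is bounded on the band. If $q\ge0$, it equals $(mb^q)\,s^{pq}$, and $mb^q$ is bounded, as we see by letting $t\to b$. If $q<0$ and $a>0$, it equals $(ma^q)(z/s)^{p|q|}$, and $ma^q$ is bounded. If $q<0$ and $a\equiv0$, it vanishes.

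This applies to the components of $\psi$. It also applies to the factors $m_jt^{q_j}$, because $g_j$ is bounded and $U_j(\psi)$ is bounded away from zero. Collect the resulting bounded coefficients in a vector $c(x)$. Those coming from the $m_j$ are positive, and we make the others positive by adding a constant. Replace each $U_j$ by a positive smooth function on the whole space that has the same values on the range of $\psi$. Each $g_j$ is now a monomial in $(c,z/s,s)$ times a positive smooth function of these variables. Lemma \ref{lem:P}(a) gives
\begin{equation}\label{eq:normal}
f=\tilde F(c(x),z(x)/s,s)\quad\text{if }a>0,\qquad f=\tilde F(c(x),s)\quad\text{if }a\equiv0,
\end{equation}
where $\tilde F$ belongs to one of the classes $\cP_m$.

\medskip\noindent\textbf{Step 3. Integration.} Consider first a single variable $y$. A semi-algebraic substitution maps $\R$ onto a bounded interval, so Step 2 applies. The graphs do not contribute to the integral, and on a band $|\dd y|=p\,b(x)s^p\,\dd s/s$. Apply Lemma \ref{lem:P}(c) or (d) to $s^p\tilde F$ and sum over the bands. We obtain a function of $x$ with the grid property, which equals $\int f(x,y)\,\dd y$ wherever this integral converges absolutely. By Fubini's theorem, the inner integrals of an absolutely convergent multiple integral converge almost everywhere. We can hence iterate, and (O2) preserves the property.

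\medskip\noindent\textbf{Step 4. Limits.} After partitioning the base, only the band whose lower boundary is $y=0$ matters. On it, $y\searrow0$ corresponds to $s\to1$ or to $s\to z$. By (\ref{eq:normal}), the limit is $\tilde F(c,z,1)$ or $\tilde F(c,1,z)$ if $a>0$. If $a\equiv0$, it is $\tilde F(c,1)$ or the function $F_0(c)$ of Lemma \ref{lem:P}(d). Each of these has the grid property.
\end{proof}

\begin{corollary}\label{cor:expansion}
A finite formula in one variable has an asymptotic expansion $\sum_\alpha\tau^\alpha P_\alpha(\log\tau)$ as $\tau\searrow0$, where $\alpha$ runs over a grid and the $P_\alpha$ are polynomials.
\end{corollary}

\begin{proof}
For small $\tau$ the formula equals $F\circ g$. By Puiseux's theorem there is an integer $p$ such that each $g_j(y^p)$ is a monomial times a positive analytic function near $y=0$. It remains to apply Lemma \ref{lem:P}(a) and (e).
\end{proof}

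\section{Exponents of a function with a closed form}\label{sec:exponents}

We first pass from finite formulae to differential equations. For equations with analytic coefficients, the next result is known (see \cite{GS} and \cite[Lemma 2]{GG}). We adapt the argument to our coefficients.

\begin{proposition}\label{pr:ade}
Let $w(\tau)=\sum_{\alpha\in E}w_\alpha\tau^\alpha$ converge absolutely for small $\tau>0$, where all $w_\alpha\ne0$ and $E\subset\R$ has finitely many elements below any bound. If $w$ has a closed form, then $E$ is a grid.
\end{proposition}

\begin{proof}
Write $Q[w]$ for the left-hand side of (\ref{eq:ade}), and replace the coefficients of $Q$ by their expansions from Corollary \ref{cor:expansion}. At least one of these is non-zero. By uniqueness of asymptotic expansions, $Q[w]=0$ becomes an identity between formal series. Since $w$ contains no logarithms, the coefficient of each power of $\log\tau$ vanishes separately. Hence $w$ is annihilated by a non-zero polynomial whose coefficients are formal series, without logarithms, with exponents in a grid. Let $Q$ now denote such a polynomial of minimal total degree, and let $Q_0,\dots,Q_n$ be its first partial derivatives.

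By minimality, the series $Q_j[w]$ are not all zero. Let $\varrho$ be the lowest exponent that occurs in them, and let $L_j$ be the coefficient of $\tau^\varrho$ in $Q_j[w]$. The polynomial $L(s)=\sum_jL_js^j$ is non-zero. There is a constant $C$ such that all partial derivatives of $Q$, evaluated at $w$ or at any truncation of $w$, contain only exponents $\ge-C$.

Fix $a>\max(0,\varrho+C)$ larger than the real roots of $L$. Write $w=w_0+\tau^av$, where the finite sum $w_0$ contains the terms with $\alpha\le a$, so that $v$ has positive exponents. The exponents of $Q_j[w]-Q_j[w_0]$ exceed $a-C>\varrho$. Expanding $Q[w_0+\tau^av]=0$ by Taylor's formula and dividing by $\tau^{\varrho+a}$, we obtain
\begin{equation}\label{eq:fixed}
L(D+a)\,v=R[v],
\end{equation}
where $R$ is a polynomial whose coefficients have exponents in a grid.

All these exponents are positive. For the linear terms this follows from the definition of $L$. For the nonlinear terms it follows from $a-\varrho-C>0$. For the constant term it then follows from (\ref{eq:fixed}) itself. They therefore lie in a finitely generated semigroup $\Gamma$ of positive numbers.

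Suppose that $v$ has an exponent outside $\Gamma$, and let $\alpha$ be the smallest one. The term $\tau^\alpha$ occurs on the left of (\ref{eq:fixed}), since $L(\alpha+a)\ne0$. On the right, $\alpha$ can only arise as an element of $\Gamma$ plus a sum of smaller exponents of $v$. These all belong to $\Gamma$, so $\alpha\in\Gamma$, which is a contradiction. Hence $E$ is contained in the union of a finite set and $a+\Gamma$.
\end{proof}

We now give a sufficient condition for a set not to be a grid.

\begin{proposition}\label{pr:dioph}
Let $E\subset\R$ and $c,C>0$. Assume that for every large integer $n$ there is $\alpha_n\in E$ with
\begin{equation}\label{eq:dioph}
\alpha_n\le Cn,\qquad e^{-Cn}\le\dist(\alpha_n,\Z)\le e^{-cn}.
\end{equation}
Then $E$ is not a grid.
\end{proposition}

\begin{proof}
Suppose that $E\subset a+\N\gamma_1+\dots+\N\gamma_p$, and let $\epsilon_n$ be the difference between $\alpha_n$ and the nearest integer. Then $\epsilon_n$ is an integer combination of the $d=p+2$ numbers $1,a,\gamma_1,\dots,\gamma_p$. Because the $\gamma_j$ are positive and $\alpha_n\le Cn$, its coefficients are $O(n)$.

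Fix an integer $M\ge2C/c$ and let $n_j=M^jn$ for $j=0,\dots,d$. The coefficient vectors of $\epsilon_{n_0},\dots,\epsilon_{n_d}$ are $d+1$ elements of $\Z^d$ with entries $O(n)$. By Cramer's rule there are integers $b_j=O(n^d)$, not all zero, such that $\sum_jb_j\epsilon_{n_j}=0$. If $j$ is the first index with $b_j\ne0$, then
\[
e^{-Cn_j}\le|b_j\epsilon_{n_j}|\le\sum_{j'>j}|b_{j'}\epsilon_{n_{j'}}|\le O(n^d)\,e^{-cMn_j}\le O(n^d)\,e^{-2Cn_j}.
\]
This is impossible for large $n$.
\end{proof}

\section{Estimation of the vertex exponents}\label{sec:vertex}

Our aim here is to show that the exponents excited by any given plane wave satisfy (\ref{eq:dioph}). The positive constants $c$ and $C$ may change from line to line.

\begin{proposition}\label{pr:vertex}
Let $\beta\ne\pi$ and $\bdo_0\in\Sigma$. In both the soft and the hard case, for every large integer $n$ there is an eigenfunction that does not vanish at $\bdo_0$ and whose exponent $\nu$ satisfies
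\[
\nu\le Cn,\qquad e^{-Cn}\le\dist(\nu,\Z)\le e^{-cn}.
\]
\end{proposition}

The soft eigenvalue problem for an arc is the hard one for the complementary arc. We may therefore assume that $\beta<\pi$.

\subsection{Separation of variables}

Rotate about the $x_3$ axis so that $A$ is centred at $(1,0,0)$. Let $\kappa=\sin(\beta/2)$ and $\kappa'=\cos(\beta/2)$, and let $T$ and $T'$ be the complete elliptic integrals of the first kind with these moduli. The sphero-conal coordinates
\[
\bdo=\big(\dn(\eta,\kappa)\sn(\zeta,\kappa'),\ \sn(\eta,\kappa)\dn(\zeta,\kappa'),\ \cn(\eta,\kappa)\cn(\zeta,\kappa')\big)
\]
map the rectangle $(-T,T)\times(-T',T')$ conformally onto $\Sigma$, with metric
\[
(p(\eta)+q(\zeta))(\dd\eta^2+\dd\zeta^2),\qquad p=\kappa^2\cn^2(\eta,\kappa),\quad q=\kappa'^2\cn^2(\zeta,\kappa').
\]
The side $\zeta=T'$ corresponds to $A$, and the other three sides to the rest of the equator. The function $q$ is even, and it decreases strictly from $\kappa'^2$ to $0$ on $[0,T']$.

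For $\lambda\ge0$, consider $-\dd^2/\dd\eta^2-\lambda p$ on $(-T,T)$, with Neumann conditions in the soft case and Dirichlet conditions in the hard case. Let $h_n(\lambda)$ be the eigenvalue whose eigenfunction $U$ has $n$ interior zeros. Then
\begin{equation}\label{eq:hn}
\Big(\frac{\pi n}{2T}\Big)^2-\kappa^2\lambda\le h_n(\lambda)\le\Big(\frac{\pi(n+1)}{2T}\Big)^2,\qquad -\kappa^2\le h_n'(\lambda)\le0 .
\end{equation}

Let $\mu_N(\lambda)$, $\mu_M(\lambda)$ and $\mu_D(\lambda)$ be the lowest eigenvalues of $-\dd^2/\dd\zeta^2-\lambda q$ on $(-T',T')$ with Neumann, mixed and Dirichlet conditions respectively. Mixed means Dirichlet at one end and Neumann at the other; since $q$ is even, the order does not affect $\mu_M$. Let $V_N$, $V_M$, $V_D$ be the positive eigenfunctions of unit $L^2$ norm.

Each of these three eigenvalues $\mu$ satisfies $\mu\ge-\kappa'^2\lambda$ and $-\kappa'^2\le\mu'<0$. It is concave in $\lambda$, being a minimum of affine functions. Test functions concentrated near $\zeta=0$ show that $\mu/\lambda\to-\kappa'^2$. Hence
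\begin{equation}\label{eq:mu}
\mu(\lambda)\le-\tfrac12\kappa'^2\lambda\quad\text{and}\quad\mu'(\lambda)\le-\tfrac12\kappa'^2\qquad\text{for large }\lambda .
\end{equation}

The Dirichlet integral is conformally invariant. Therefore, whenever $h_n(\lambda)+\mu(\lambda)=0$, the product $U(\eta)V(\zeta)$ is a finite-energy eigenfunction on $\Sigma$ with eigenvalue $\lambda$ and the corresponding boundary conditions.

\subsection{A tunnelling estimate}

\begin{lemma}\label{lem:tunnel}
For large $\lambda$, both $\mu_M-\mu_N$ and $\mu_D-\mu_M$ lie between $e^{-C\sqrt\lambda}$ and $e^{-c\sqrt\lambda}$.
\end{lemma}

\begin{proof}
Take the Dirichlet end of the mixed problem at $T'$. Green's formula gives
\[
(\mu_M-\mu_N)\int V_MV_N=|V_M'(T')|\,V_N(T'),\qquad
(\mu_D-\mu_M)\int V_DV_M=|V_D'(-T')|\,V_M(-T').
\]
Both integrals lie in $(0,1]$. Each of the three eigenfunctions solves an equation $V''=O(\lambda)V$, so the logarithmic derivative of $\lambda V^2+V'^2$ is $O(\sqrt\lambda)$. Since $V$ is normalised, $\lambda V^2+V'^2\ge e^{-C\sqrt\lambda}$ everywhere. At an end point one of $V$ and $V'$ vanishes, so the other is at least $e^{-C\sqrt\lambda}$ in modulus. This proves the lower bounds.

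For the upper bounds it is enough to estimate $\mu_D-\mu_N$. On $[T'/2,T']$ we have $-\lambda q-\mu_N\ge c^2\lambda$ for large $\lambda$. Since $V_N>0$ and $V_N'(T')=0$, comparison gives
\[
V_N(\zeta)\ge V_N(T')\cosh\big(c\sqrt\lambda\,(T'-\zeta)\big)
\]
on this interval. The normalisation then yields $V_N(T')\le e^{-c\sqrt\lambda}$, with a smaller $c$.

The function $V_N$ is even, so $f=V_N-V_N(T')$ vanishes at both ends, and its norm tends to $1$. Moreover $V_N$ lies in the kernel of the Neumann quadratic form shifted by $\mu_N$. Hence
\[
\int\big(f'^2-(\lambda q+\mu_N)f^2\big)=-V_N(T')^2\int(\lambda q+\mu_N)=O(\lambda)\,V_N(T')^2 .
\]
The Rayleigh principle gives $\mu_D-\mu_N\le e^{-c\sqrt\lambda}$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:vertex}}

\textbf{Step 1. Two sequences of eigenvalues.} Let $\mu_0=\mu_N$ in the soft case and $\mu_0=\mu_D$ in the hard case. For $n\ge1$, the functions $h_n+\mu_M$ and $h_n+\mu_0$ are positive at $\lambda=0$ and decrease strictly to $-\infty$. Let $\lambda_n$ and $\lambda_n^0$ be their respective zeros. By (\ref{eq:hn}) and (\ref{eq:mu}), both lie between $cn^2$ and $Cn^2$.

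The number $\lambda_n=\hat\nu_n(\hat\nu_n+1)$ is an eigenvalue of our problem. The number $\lambda_n^0$ is an eigenvalue of the hemisphere with one and the same condition on the whole equator. By reflection it is an eigenvalue of the sphere, so $\lambda_n^0=m_n(m_n+1)$ with $m_n\in\N$.

\medskip\noindent\textbf{Step 2. Their difference.} For large $\lambda$, the derivative of $h_n+\mu_M$ lies in $[-1,-\kappa'^2/2]$. The value of this function at $\lambda_n^0$ is $(\mu_M-\mu_0)(\lambda_n^0)$. By the mean value theorem and Lemma \ref{lem:tunnel},
\[
e^{-Cn}\le|\lambda_n-\lambda_n^0|\le e^{-cn}.
\]
Since $\lambda_n-\lambda_n^0=(\hat\nu_n-m_n)(\hat\nu_n+m_n+1)$, bounds of the same form hold for $|\hat\nu_n-m_n|=\dist(\hat\nu_n,\Z)$.

\medskip\noindent\textbf{Step 3. Non-vanishing at $\bdo_0$.} Let $(\eta_0,\zeta_0)$ be the coordinates of $\bdo_0$. The eigenfunction associated with $\lambda_n$ is $U_n(\eta)V_M(\zeta)$, where $V_M(\zeta_0)>0$, the function $U_n$ has $n$ interior zeros, and
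\[
U_n''+\big(\lambda_np-\mu_M(\lambda_n)\big)U_n=0 .
\]
We have $\lambda_{n+1}>\lambda_n$, because $h_{n+1}>h_n$. As $\mu_M$ is strictly decreasing, the coefficient in brackets increases strictly with $n$.

Suppose that $U_n(\eta_0)=U_{n+1}(\eta_0)=0$. On each of the intervals $(-T,\eta_0)$ and $(\eta_0,T)$, the two functions then satisfy the same conditions at both ends. By Sturm's comparison theorem, $U_{n+1}$ has strictly more zeros than $U_n$ in each interval. It thus has at least $n+2$ interior zeros, which is false. Hence at least one of the eigenfunctions with indices $n$ and $n+1$ is non-zero at $\bdo_0$, and it has the required properties. \qed

\section{The vertex expansions and the proof of the main result}\label{sec:proof}

It remains to check that the exponents found above are not lost by cancellation, either in the field or in the spectral function.

\medskip\noindent\textbf{Step 1. The surviving exponents.} For $\nu>0$, let
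\[
Y_\nu=\sum_{l:\ \nu_l=\nu}\Phi_l(\bdo_0)\,\Phi_l .
\]
This function is non-zero exactly when some eigenfunction with exponent $\nu$ is non-zero at $\bdo_0$. Let $E$ be the set of such $\nu$. Let $E_0$ be the set of non-integers in $E$ that are the smallest element of $E$ in their class modulo $2$. Replacing an exponent by the smallest one in its class does not increase it, and does not change its distance to $\Z$. By Propositions \ref{pr:vertex} and \ref{pr:dioph}, $E_0$ is not a grid.

\medskip\noindent\textbf{Step 2. The field.} Inserting the power series of $j_\nu$ in (\ref{eq:series}), we find
\begin{equation}\label{eq:uexp}
u^t(r\bdo)=u^0(r\bdo)+\sum_{\nu\in E}\sum_{m\ge0}c_{\nu,m}Y_\nu(\bdo)\,r^{\nu+2m},\qquad
c_{\nu,m}=\frac{\pi^{3/2}e^{-i\pi\nu/2}(-1)^m(k/2)^{\nu+2m}}{m!\,\Gamma(\nu+m+3/2)} .
\end{equation}
There are $O(N^2)$ exponents $\nu_l\le N$, and interior elliptic estimates give $\Phi_l(\bdo)=O((1+\nu_l)^2)$ for each $\bdo\in\Sigma$. Hence the series converges absolutely. It also converges in $H^1$ on bounded subsets of the upper half-space.

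The function $u^0$ contributes only integer powers of $r$. For $\nu\in E_0$, the total coefficient of $r^\nu$ is therefore $c_{\nu,0}Y_\nu(\bdo)$. This is a non-zero real-analytic function on $\Sigma$. So, for almost every $\bdo\in\Sigma$, all the elements of $E_0$ occur as exponents in (\ref{eq:uexp}). By parity, the same holds in the lower hemisphere. Proposition \ref{pr:ade} now gives Theorem \ref{th:main}(i).

\medskip\noindent\textbf{Step 3. The spectral function.} Let $\beta<\pi$. Denote by $\sigma_\nu(\varphi)$ the inward normal derivative of $Y_\nu$ on the equator in the soft case, and its trace in the hard case. This distribution is supported in $\overline A$. By Green's formula and the trace theorem, its $H^{-1/2}$ norm is bounded by a fixed power of $1+\nu$. Moreover $\sigma_\nu\ne0$ for $\nu\in E$. Otherwise both Cauchy data of $Y_\nu$ would vanish on $A$, and Holmgren's theorem would give $Y_\nu=0$.

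The scattered field differs from the sum in (\ref{eq:uexp}) by a part of $u^{\rm in}$ that does not contribute to $\sigma$, by parity. Hence
\[
\sigma=\sum_{\nu\in E}\sum_{m\ge0}c_{\nu,m}\,r^{\nu+2m-\delta}\sigma_\nu(\varphi).
\]
For $\bdxi\in\cD$, term-by-term integration in (\ref{eq:W}) gives
\begin{equation}\label{eq:Wexp}
W(\bdxi/\tau)=\sum_{\nu\in E}\sum_{m\ge0}c_{\nu,m}\,\Gamma(\alpha)\,\big\langle\sigma_\nu,(-i\bdxi\cdot\bde)^{-\alpha}\big\rangle\,\tau^{\alpha},\qquad\alpha=\nu+2m+2-\delta .
\end{equation}
To justify this, note that $\im[\bdxi\cdot\bde]$ is bounded below by a positive constant near $\overline A$. The radial integral of the $C^1$ norm of $r^{\alpha-1}e^{ir\bdxi\cdot\bde/\tau}$ on this neighbourhood is thus at most $\Gamma(\alpha)(C\tau)^\alpha$. By Stirling's formula, $|c_{\nu,m}|\Gamma(\alpha)\le C^\alpha$. The integral and the series therefore converge absolutely for small $\tau$, locally uniformly in $\bdxi\in\cD$.

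For $\nu\in E_0$, the total coefficient of $\tau^{\nu+2-\delta}$ in (\ref{eq:Wexp}) is the Fourier--Laplace transform of the non-zero distribution $c_{\nu,0}r^{\nu-\delta}\sigma_\nu(\varphi)$. It is holomorphic in the convex set $\cD$ and, by injectivity of the transform, not identically zero. So, for almost every $\bdxi\in\cD$, all the elements of $E_0+2-\delta$ occur as exponents in (\ref{eq:Wexp}). Proposition \ref{pr:ade} gives Theorem \ref{th:main}(ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Since $1/K$ is subanalytic, it is enough to consider $W$. A real linear change of variables maps $S$ onto a quadrant, and $\cD$ onto a product of upper half-planes. As $\sigma\in H^{-1/2}$, the function $W/((\xi_1+i)(\xi_2+i))$ belongs to the Hardy space $H^2$ of this product. Hence, for $\bdxi\in\cD$,
\[
W(\bdxi)=\frac{(\xi_1+i)(\xi_2+i)}{(2\pi i)^2}\iint_{\R^2}\frac{W(\bdxi')\,\dd\xi_1'\dd\xi_2'}{(\xi_1'+i)(\xi_2'+i)(\xi_1'-\xi_1)(\xi_2'-\xi_2)},
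\]
and the integral converges absolutely. If $W$ were a finite formula on $\R^2$, it would thus be one on $\cD$. Then $W(\bdxi/\tau)$ would have a closed form for every $\bdxi\in\cD$, contrary to Theorem \ref{th:main}(ii).

(b) Let $\mathcal{E}=-\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}$. If a continuation of $W$ were differentially algebraic, the functions $W,\mathcal{E}W,\mathcal{E}^2W,\dots$ would satisfy a non-trivial polynomial relation with constant coefficients. This relation persists under analytic continuation, so it would hold where (\ref{eq:Wexp}) converges. On each ray $\bdxi/\tau$ the operator $\mathcal{E}$ acts as $D$, and we again contradict Theorem \ref{th:main}(ii).
\end{proof}

\section{Two illustrative examples}\label{sec:examples}

The first example shows that the exception made in Theorem \ref{th:main} is necessary. The second shows that Definition \ref{def:finite} does contain the Wiener--Hopf constructions proposed for the quarter-plane.

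\begin{exa}[Sommerfeld's half-plane]
For $\beta=\pi$, the field is a combination of exponentials and Fresnel integrals. Along each ray from the origin it is an entire function of $\sqrt r$, and hence a finite formula for $0<r\le1$. Its exponents lie in the grid $\frac12\N$. In the notation of Section \ref{sec:vertex} we have $\kappa'=0$: every great circle meets $\overline A$, and there is no tunnelling. Thus the half-plane is the only plane sector whose wave field has a closed form.
\end{exa}

\begin{exa}[Radlow's ansatz]\label{ex:radlow}
Consider the soft quarter-plane in the simple case. For real $\bdxi$, let
\[
L_\pm(\xi_1,\xi_2)=\log\Big(\sqrt{k^2-\xi_2^2}\pm\xi_1\Big),
\]
where the square root has positive imaginary part. With $\cH$ denoting the Hilbert transform in $\xi_2$, the kernel $K$ is, up to a constant, the product of the four factors
\[
K_{\pm+}=\exp\big\{-\tfrac14(L_\pm+i\cH L_\pm)\big\},\qquad K_{\pm-}=\exp\big\{-\tfrac14(L_\pm-i\cH L_\pm)\big\}.
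\]
The functions $e^{-L_\pm/4}$ are subanalytic, and $\cH L_\pm$ are finite formulae. To apply (O4), we need to know that $\cH L_\pm$ are bounded.

Since $\im\sqrt{k^2-s^2}\ge c(1+|s|)$, we have $|\partial_sL_\pm(\xi_1,s)|\le C/(1+|s|)$, uniformly in $\xi_1$. As $L_\pm$ is even in $s$, it follows that
\[
|\cH L_\pm|=\bigg|\frac{2\xi_2}{\pi}\int_0^\infty\frac{L_\pm(\xi_1,s)-L_\pm(\xi_1,\xi_2)}{\xi_2^2-s^2}\,\dd s\bigg|\le\frac{2C}{\pi}\int_0^\infty\frac{|\log y|}{|1-y^2|}\,\dd y<\infty .
\]
The four factors and their reciprocals are therefore finite formulae on $\R^2$. This remains true when one variable is frozen in its half-plane of analyticity. For $\xi_1$ the estimate is unchanged. For $\xi_2$, Poisson's formula shows that the continuation of $L_\pm+i\cH L_\pm$ or $L_\pm-i\cH L_\pm$ to the frozen point differs from $L_\pm(\xi_1,0)$ by a bounded function.

Radlow's ansatz is a rational function times a product of such reciprocals \cite{Radlow,AA}, so it is a finite formula. So is every expression obtained from it and from the four factors by finitely many sums, products and convergent Cauchy integrals. By Corollary \ref{cor:main}(a), no correction of this kind can make the ansatz exact, even if real powers are inserted to repair its first vertex exponent.
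\end{exa}

\section{Conclusion}

We have shown that the quarter-plane problem has no closed-form solution in the sense of Definition \ref{def:closed}, which includes both finite Wiener--Hopf constructions and solutions of algebraic differential equations. The exponents of any such closed form lie in a grid, whereas tunnelling on the slit sphere produces vertex exponents that no grid can hold. The obstruction is present for every wavenumber and incidence, and for both boundary conditions. It follows that methods such as that of \cite{PartI,PartII}, which use the singularities of the spectral function without a formula for it, will not be superseded by a formula of this kind.

Sections \ref{sec:grid} and \ref{sec:exponents} do not depend on the scatterer. Separation of variables entered only through Proposition \ref{pr:vertex}. Whether that proposition also holds for polyhedral vertices, such as the corner of a cube, is a question that we leave open.

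\appendix
\section{On power-logarithmic functions}\label{app}

In this appendix we prove Lemma \ref{lem:P}. Call a representation by terms (\ref{eq:term}) \emph{reduced at level $L$} if, in each term and for each $j$, the function $\phi$ is independent of $x_j$ whenever $\alpha_j<L$. Every $F\in\cP_m$ has such a representation, for any $L$ and $N$, with the fixed grid $G+\N$. To obtain it, choose an integer $J\ge L-\min G$, start from a representation of class $C^{N+mJ}$, and apply Taylor's formula of order $J$ in each variable in turn. From now on $G$ denotes the enlarged grid.

\medskip\noindent\textbf{Proof of (a) and (e).} Sums and products of terms (\ref{eq:term}) are of the same type. If $x_j=y^{e_j}v_j(y)$, then $x_j^\alpha=y^{\alpha e_j}v_j^\alpha$ and $\log x_j=e_j\cdot\log y+\log v_j$, where $v_j^\alpha$ and $\log v_j$ are smooth. The new exponents lie in a finite sum of grids. This proves (a). For (e), a representation reduced at level $L$ gives the expansion up to $O(x^{L-1})$, and these expansions are compatible by uniqueness.

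\medskip\noindent\textbf{Proof of (b).} Take a representation of class $C^N$ reduced at level $1$, and fix $j$. With the other variables fixed in $(0,2]$, the terms with $\alpha_j>0$ tend to zero as $x_j\searrow0$. The remaining terms are of the form $x_j^\alpha(\log x_j)^l$ times a function of the other variables. Since $F$ is bounded, their sum for each pair $(\alpha,l)\ne(0,0)$ vanishes, and we can discard them. After doing this for every $j$, we have on $(0,2]^m$
\[
\Psi(F(x))=H\big(x,y_1(x_1),\dots,y_m(x_m)\big),
\]
where $H$ is of class $C^N$ and $y_j(x_j)$ is a finite list of functions $x_j^\alpha(\log x_j)^l$ with $\alpha\in G$ and $\alpha>0$. Let $2\epsilon$ be the least positive element of $G$. The $i$-th derivative of $y_j$ is $O(x_j^{\epsilon-i})$ near zero.

Given $N'$, choose $M>N'/\epsilon$ and $N\ge N'+mM$. Apply Taylor's formula of order $M$ in each block $y_j$ in turn, about $y_j=0$. This writes $H$ as a finite sum of terms $y_1^{\gamma_1}\cdots y_m^{\gamma_m}H_\gamma(x,y)$, where $|\gamma_j|\le M$, the function $H_\gamma$ is of class $C^{N'}$, and $H_\gamma$ is independent of $y_j$ if $|\gamma_j|<M$. For such a term, let $I=\{j:|\gamma_j|=M\}$. The derivatives of order at most $N'$ of
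\[
H_\gamma(x,y(x))\prod_{j\in I}y_j(x_j)^{\gamma_j}
\]
are locally $O\big(\prod_{j\in I}x_j^{M\epsilon-N'}\big)$, and they are continuous up to the faces $x_j=0$ with $j\notin I$. This function is therefore of class $C^{N'}$ on $[0,\infty)^m$.

The remaining factor $\prod_{j\notin I}y_j^{\gamma_j}$ is a product of powers and logarithms. Its exponents are zero or sums of positive elements of $G$, so they lie in a grid that does not depend on $N'$. Hence $\chi\Psi(F)\in\cP_m$ for any smooth cut-off $\chi$ that equals $1$ on $[0,1]^m$ and is supported in $[0,2)^m$.

\medskip\noindent\textbf{Proof of (c).} Given $N$, take a representation of class $C^N$ reduced at a level $L>N$. The powers and logarithms of $c$ factor out of the integral. It is thus enough to integrate
\[
\psi(c,p,q)=p^\alpha q^{\alpha'}(\log p)^l(\log q)^{l'}\phi(c,p,q),\qquad p=z/s,\quad q=s .
\]
Denote the result by $J(c,z)$. There are four cases.
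\begin{itemize}
\item If $\alpha,\alpha'<L$, then $\phi$ depends on $c$ only. The integral is elementary, and it is $\phi(c)$ times a combination of $z^\alpha$ and $z^{\alpha'}$ with polynomial coefficients in $\log z$.
\item If $\alpha<L\le\alpha'$, then $\phi=\phi(c,q)$ and the integral converges at $s=0$. Write $\int_z^1=\int_0^1-\int_0^z$. The first integral is a sum of terms $z^\alpha(\log z)^j$ times $C^N$ functions of $c$. After the substitution $s=zs'$, the second is a sum of terms $z^{\alpha'}(\log z)^j$ times $C^N$ functions of $(c,z)$.
\item If $\alpha'<L\le\alpha$, the substitution $s\mapsto z/s$ leads back to the previous case.
\item If $\alpha,\alpha'\ge L$, we use the identity
\[
z\partial_zJ=-\psi(c,1,z)+\int_z^1(p\partial_p\psi)(c,z/s,s)\,\frac{\dd s}{s}.
\]
By induction, every derivative of $J$ of total order at most $N$ with respect to $z\partial_z$ and $\partial_c$ is $O(z^L)$ up to logarithms, locally uniformly in $c$. Since $L>N$, the function $J$ is of class $C^N$ up to $z=0$.
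\end{itemize}
In all cases the exponents of $z$ lie in $G\cup\{0\}$.

\medskip\noindent\textbf{Proof of (d).} A representation reduced at level $1$ gives
\[
F(c,s)=\sum_{\alpha\le0,\ l}s^\alpha(\log s)^lF_{\alpha,l}(c)+F_+(c,s),
\]
where the sum is finite and $F_+$ collects the terms with a positive exponent of $s$. This decomposition is unique, so it does not depend on $N$. It follows that the functions $F_{\alpha,l}$ and $F_1(c)=\int_0^1F_+(c,s)\,\dd s/s$ belong to $\cP_m$. If the limit exists at $c$, it equals $F_{0,0}(c)$. If the integral converges absolutely at $c$, then all the $F_{\alpha,l}(c)$ vanish and it equals $F_1(c)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Noble} B. Noble. \emph{Methods Based on the Wiener--Hopf Technique}. Pergamon Press, 1958.

\bibitem{AS19} R. C. Assier and A. V. Shanin. Diffraction by a quarter-plane. Analytical continuation of spectral functions. \emph{Q. J. Mech. Appl. Math.} 72, 2019. arXiv:1808.07391.

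\bibitem{PartI} R. C. Assier, A. V. Shanin and A. I. Korolkov. A contribution to the mathematical theory of diffraction. Part I: A note on double Fourier integrals. arXiv:2204.02729.

\bibitem{PartII} R. C. Assier, A. V. Shanin and A. I. Korolkov. A contribution to the mathematical theory of diffraction. Part II: Recovering the far-field asymptotics of the quarter-plane problem. arXiv:2310.18031.

\bibitem{Radlow} J. Radlow. Note on the diffraction at a corner. \emph{Arch. Rational Mech. Anal.} 19, 1965.

\bibitem{MS} E. Meister and F.-O. Speck. A contribution to the quarter-plane problem in diffraction theory. \emph{J. Math. Anal. Appl.} 130, 1988.

\bibitem{Albani} M. Albani. On Radlow's quarter-plane diffraction solution. \emph{Radio Sci.} 42, 2007.

\bibitem{AA} R. C. Assier and I. D. Abrahams. A surprising observation in the quarter-plane diffraction problem. \emph{SIAM J. Appl. Math.} 81, 2021. arXiv:1905.03863.

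\bibitem{KL} L. Kraus and L. M. Levine. Diffraction by an elliptic cone. \emph{Comm. Pure Appl. Math.} 14, 1961.

\bibitem{Satterwhite} R. Satterwhite. Diffraction by a quarter plane, the exact solution, and some numerical results. \emph{IEEE Trans. Antennas Propag.} 22, 1974.

\bibitem{Smyshlyaev} V. P. Smyshlyaev. Diffraction by conical surfaces at high frequencies. \emph{Wave Motion} 12, 1990.

\bibitem{Shanin} A. V. Shanin. Modified Smyshlyaev's formulae for the problem of diffraction of a plane wave by an ideal quarter-plane. \emph{Wave Motion} 41, 2005.

\bibitem{AS21} R. C. Assier and A. V. Shanin. Vertex Green's functions of a quarter-plane. Links between the functional equation, additive crossing and Lam\'e functions. arXiv:2004.08700.

\bibitem{KSA} V. D. Kunz, A. V. Shanin and R. C. Assier. Plane wave representations for wave scattering on a sphere. arXiv:2610.15121.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44, 2000.

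\bibitem{CM} R. Cluckers and D. J. Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} 156, 2011. arXiv:0911.4373.

\bibitem{CCRS} R. Cluckers, G. Comte, J.-P. Rolin and T. Servi. Mellin transforms of power-constructible functions. arXiv:2304.04538.

\bibitem{LR} J.-M. Lion and J.-P. Rolin. Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. \emph{Ann. Inst. Fourier} 47, 1997.

\bibitem{Melrose} R. B. Melrose. Calculus of conormal distributions on manifolds with corners. \emph{Int. Math. Res. Not.}, 1992.

\bibitem{Sher} D. A. Sher. Joint asymptotic expansions for Bessel functions. arXiv:2203.06329, Appendix B.

\bibitem{Ostrowski} A. Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. \emph{Math. Z.} 8, 1920.

\bibitem{GS} D. Yu. Grigoriev and M. F. Singer. Solving ordinary differential equations in terms of series with real exponents. \emph{Trans. Amer. Math. Soc.} 327, 1991.

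\bibitem{GG} R. Gontsov and I. Goryuchkina. On the convergence of generalized power series satisfying an algebraic ODE. arXiv:1407.1330.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy. Non-D-finite excursions in the quarter plane. \emph{J. Combin. Theory Ser. A} 121, 2014.

\bibitem{ADL} A. T. Abawi, R. F. Dashen and H. Levine. The eigenvalues of the Laplacian on a sphere with boundary conditions specified on a segment of a great circle. \emph{J. Math. Phys.} 38, 1997.

\bibitem{APP} R. C. Assier, C. Poon and N. Peake. Spectral study of the Laplace--Beltrami operator arising in the problem of acoustic wave scattering by a quarter-plane. \emph{Q. J. Mech. Appl. Math.} 69, 2016.

\bibitem{Terman} D. Ya. Terman. The splitting of Laplacian operator eigenvalue in the case of ellipse with cuts. \emph{J. Soviet Math.} 57, 1991.

\bibitem{Nesterenko} Yu. V. Nesterenko. On the linear independence of numbers. \emph{Moscow Univ. Math. Bull.} 40, 1985.

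\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 1996.

\bibitem{BM} E. Bierstone and P. D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67, 1988.

\end{thebibliography}

\end{document}
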